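\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\diag}{diag}

\title[Rational solutions of additive Painlev\'e equations]{Rational solutions of the additive difference Painlev\'e equations of type $E_7^{(1)}$ and $E_6^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pad\'e interpolation gives solutions of the additive difference ($d$-) Painlev\'e equations of type $E_7^{(1)}$ and $E_6^{(1)}$ that are rational in the independent variable. We find all parameter values for which these equations have a rational solution. Up to B\"acklund transformations they form two families for each equation, one of which is the Pad\'e family. We also count the rational solutions for generic parameters in each family. In particular, the Pad\'e solution is generically the only one.
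\end{abstract}

\maketitle

\section{Introduction}

Sections 1.1--1.3 review earlier work on the equations, on rational solutions and on the tools used here. Section 1.4 states the results.

\subsection{The background of the Pad\'e solutions}
In Sakai's classification \cite{Sa}, the equations $d$-$E_7^{(1)}$ and $d$-$E_6^{(1)}$ do not come from B\"acklund transformations of a differential Painlev\'e equation. Their Lax forms and hypergeometric solutions are studied in \cite{AB,Bo,KNY,OR}.

Yamada's Pad\'e method \cite{Y09} has been carried as far as the elliptic Painlev\'e and Garnier systems \cite{NTY,Y17}. Nagao \cite{N} applied it on the additive grid. For the two equations above he obtained solutions as ratios of determinants of terminating ${}_4F_3$ and ${}_3F_2$ series. These solutions are rational in the independent variable. The method does not tell whether there are other rational solutions, either for the same parameters or for different ones.

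\subsection{The background of rational solutions}
For the differential Painlev\'e equations the rational solutions are classified; see \cite{Mu} for $P_{\rm II}$ and $P_{\rm IV}$, \cite{KLM} for $P_{\rm V}$, and \cite{Maz} for $P_{\rm VI}$. For additive difference equations many rational solutions have been constructed \cite{CDM,TTGR}. The closest such work is that of Hietarinta and Kajiwara \cite{HK} on $d$-$P_{\rm IV}$, the symmetric reduction of $d$-$E_6^{(1)}$. The linear seed solutions in Section 3 are of this familiar kind, and we do not claim them as new. We know of no earlier proof that a list of rational solutions of $d$-$E_7^{(1)}$ or $d$-$E_6^{(1)}$ is complete.

\subsection{The background of the method}
We use three term recurrences whose solutions also satisfy a difference equation in the spectral variable, as in the work of Magnus \cite{Mag} and Witte \cite{W}. We write this equation in the factorized symmetric form of Ormerod and Rains \cite{OR}. The idea that such an operator with rational coefficients should be a Darboux transform of a classical one comes from the bispectral problem \cite{DG,HI}. Measuring singularities along $\Z$-orbits goes back to \cite{AB,vH}. Rigid difference equations are studied in general in \cite{Ra}; the two cases we need are proved directly.

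\subsection{The purpose and the organization of this paper}
The parameters of the equations amount to $N$ \emph{exponents} $\mu_1,\dots,\mu_N$, defined in (\ref{mu}). Here $N=6$ for $d$-$E_7^{(1)}$ and $N=5$ for $d$-$E_6^{(1)}$. B\"acklund transformations act on them through the group $\cW$ generated by permutations, even numbers of sign changes, and translations by $\Z^N$. We say that one of the following conditions holds if it holds for some point of the $\cW$-orbit of $\mu$:
\begin{itemize}
\item[(R1)] $\mu_1=\mu_2=\mu_3$;
\item[(R2)] $\mu=(u_1,u_2,u_3,\hf-u_1,\hf-u_2,\hf-u_3)$ for some $u_1,u_2,u_3$;
\item[(R3)] $\mu=(0,\hf,u,u+\frac13,u+\frac23)$ for some $u$.
\end{itemize}
The Pad\'e solutions belong to (R1). We prove that $d$-$E_7^{(1)}$ has a rational solution if and only if (R1) or (R2) holds, and that $d$-$E_6^{(1)}$ has one if and only if (R1) or (R3) holds. These statements need no genericity assumption. For generic exponents of the three kinds, the number of rational solutions is $1$, $3$ and $1$.

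Section 2 develops the method in four steps:

\smallskip
{\bf(a)} the equations and their symmetries,

{\bf(b)} the Lax triple of a solution,

{\bf(c)} the classical Lax triples,

{\bf(d)} the counting of exponents.

\smallskip\noindent
Section 3 contains the main results, and Section 4 a summary and open problems. Proposition \ref{structure}, on which the counting rests, is proved in Appendix A.

\section{The method of Lax triples}

We write $K=\C(t)$, $\ov x(t)=x(t+1)$ and $\un x(t)=x(t-1)$. The sign $\equiv$ denotes congruence modulo $\Z$. The \emph{class} of $u\in\C$ is the set $\pm u+\Z$.

\subsection{(a) The equations and their symmetries}
Let $P(x)=\prod_{i=1}^4(x-p_i)$ with $\sum p_i=0$. For unknown functions $f,g$ put $F=f-t$, $G=g+t+\hf$ and
\[
V=\frac{P(f)}{(f-g)(f-\un g)},\qquad W=\frac{P(g)}{(f-g)(\ov f-g)}.
\]
The two equations are
\begin{align}
d\text{-}E_7^{(1)}:&\quad V=\frac{Q(F)}{(F-G)(F-\un G)},\qquad W=\frac{Q(G)}{(F-G)(\ov F-G)},\label{E7}\\
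d\text{-}E_6^{(1)}:&\quad V=F^2-q_1^2,\qquad W=G^2-q_2^2.\label{E6}
\end{align}
In (\ref{E7}), $Q(x)=\prod_{j=1}^4(x-q_j)$ with $\sum q_j=0$. The exponents are
\begin{equation}\label{mu}
\mu_i=p_i+p_4\ \ (i\le3),\qquad
\begin{cases}\mu_{3+i}=q_i+q_4+\hf\ \ (i\le 3)&\text{for (\ref{E7})},\\
\mu_{4},\mu_5=q_1\pm q_2+\hf&\text{for (\ref{E6})}.\end{cases}
\end{equation}

\begin{rem}\label{dict}\rm
{\bf On the notation of \cite{N}.} Put $s=(a_0+b_0-a_2-b_2-1)/4$ and $(p_i)=(s+a_2,s+b_2,s+1,s-a_0-b_0)$, and replace $f,g$ in \cite{N} by $s-f,s-g$. The evolution equations of \cite[Sections 3.1, 3.2]{N} become (\ref{E7}) and (\ref{E6}), with
\begin{gather*}
t=s+\tfrac14(a_1+a_3+b_1+b_3),\qquad (q_j)=(a_1,a_3,b_1,b_3)+s-t,\\
t=s+\tfrac{a_1+b_1}2,\qquad q_1=\tfrac{a_1-b_1}2,\qquad q_2=\tfrac{a_0+a_1+a_2-b_0-b_1-b_2}2,
\end{gather*}
respectively. Then $\mu_6=\mu_1+a_0+1=-\mu_2-b_0$ in the first case, and $\mu_5=\mu_2+b_0+1=-\mu_1-a_0$ in the second. The Pad\'e solutions have $a_0,b_0\in\Z_{\ge0}$, and the $\cW$-orbits of such parameters are exactly those satisfying (R1).
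\end{rem}

The space of initial values $X$ is obtained from $\mathbb P^1\times\mathbb P^1$ over $K$ by blowing up eight points and removing the proper transforms of the lines that carry them. Four of the points are $(p_i,p_i)$, on the line $f=g$. For (\ref{E7}) the others are $F=G=q_j$, on the line $F=G$. For (\ref{E6}) they are $(F,G)=(\pm q_1,\infty)$ and $(\infty,\pm q_2)$, on the lines $g=\infty$ and $f=\infty$. Coinciding points are infinitely near along their line.

A \emph{rational solution} is a $K$-point of $X$ that the evolution carries to its shift. This includes every pair $f,g\in K$ that satisfies the equation with nonzero denominators. We use two standard facts \cite{KNY,Sa}.
\begin{itemize}
\item[(S1)] The half steps $(f,\un g)\mapsto(f,g)$ and $(f,g)\mapsto(\ov f,g)$ lift to isomorphisms of such surfaces. They reverse the chain of curves over the fibre $f=p_i$, respectively $g=p_i$. For (\ref{E7}) the same holds over $F=q_j$, respectively $G=q_j$. At a simple point this exchanges the exceptional curve with the proper transform of the fibre.
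\item[(S2)] Reflections in the roots fixed by the evolution act by isomorphisms that commute with it.
\end{itemize}
The roots in (S2) correspond to two points on one line coinciding, or to four of the points lying on a curve of bidegree $(1,1)$. Examples of the latter are $\mu_3=\mu_6$ for (\ref{E7}) and $\mu_3+\mu_4=1$ for (\ref{E6}). These reflections generate the affine Weyl group of type $D_N^{(1)}$ on the exponents. There is also the symmetry
\begin{equation}\label{half}
(f(t),g(t))\mapsto(-g(t-\hf),-f(t+\hf)),\qquad p\mapsto-p,
\end{equation}
with $q\mapsto-q$ for (\ref{E7}) and $q_1\leftrightarrow q_2$ for (\ref{E6}). Together these generate $\cW$. Hence the number of rational solutions is constant on $\cW$-orbits. Every orbit contains a point that satisfies the hypothesis of the next lemma.

\begin{lem}\label{nondeg}
Let the $p_i$ be distinct. For {\rm(\ref{E7})} let the $q_j$ be distinct and $\sum p_i^2\ne\sum q_j^2$. For {\rm(\ref{E6})} let $q_1q_2\neq0$. Then every rational solution has $f,g\in K$, and no numerator or denominator in the equation is zero.
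\end{lem}

\begin{proof}
Suppose $f=p_i$. By (S1) the solution lies on the exceptional curve in one of the charts $(f,g)$, $(f,\un g)$, so $g=p_i$ too. It then lies on the exceptional curve in every chart. By (S1) it also lies on the proper transforms of both $f=p_i$ and $g=p_i$, which are disjoint. The same argument excludes $g=p_i$, and for (\ref{E7}) also $F=q_j$ and $G=q_j$. Since the lines have been removed, and in view of (\ref{half}), it remains to exclude $f=\infty$.

For (\ref{E6}), $f=\infty$ forces $G=\pm q_2$, whereas the first equation gives $G+\un G=0$. For (\ref{E7}), the first equation at $f=\infty$ reads
\[
(4t+1)y+(4t-1)\un y=\textstyle\sum q_j^2-\sum p_i^2,\qquad y=g+\frac t2+\frac14 .
\]
The leftmost pole of $y$ in a $\Z$-orbit would be $-\frac14$ and the rightmost $-\frac34$, which is impossible. So $y$ is a polynomial. Comparing degrees gives $y=0$, contrary to the hypothesis.
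\end{proof}

\subsection{(b) The Lax triple of a solution}
A \emph{Jacobi matrix} is the matrix of a recurrence
\[
\ov\psi=(z-b)\psi-a\un\psi,\qquad R(z)=\begin{pmatrix}z-b&-a\\1&0\end{pmatrix},\qquad a\in K^\times,\ b\in K .
\]
A matrix $\Gamma$ \emph{intertwines} $R_1$ with $R_2$ if $\ov\Gamma R_1=R_2\Gamma$. Two Jacobi matrices are \emph{equivalent} if some $\Gamma\in GL_2(K(z))$ intertwines them. For $z\in\C$, an \emph{invariant line} of $R(z)$ is a line in $K^2$ that $R(z)$ maps to its shift.

Put $w'=w-\hf$. A \emph{Lax triple} $(R,R',B)$ consists of two Jacobi matrices and a matrix $B$ over $K[w]$, with $\det B\ne0$, that intertwines $R(w^2)$ with $R'(w'^2)$. Since $\det\ov B/\det B$ does not depend on $w$, the roots of $\det B$ lie in $\C$. We call them the exponents of the triple. Two triples are \emph{equivalent} if
\begin{equation}\label{equiv}
\widetilde B=s(w)\,\Gamma'(w'^2)\,B\,\Gamma(w^2)^{-1},
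\end{equation}
where $s\in\C(w)$ and $\Gamma,\Gamma'$ are equivalences of the Jacobi matrices.

At $z=\infty$ there is a formal series $H=I+O(1/z)$ for which $\ov H^{-1}RH$ is diagonal, with entries $z(1+O(1/z))$ and $(a/z)(1+O(1/z))$. In these bases the intertwiners above are diagonal, because an off-diagonal entry and its shift would have different degrees in $w$. Call the diagonal entries $\lambda_\pm$. For $B$, the intertwining relation gives
\begin{equation}\label{lam}
\lambda_\pm=\ell_\pm(t)\,w^{n_\pm}\Big(1+\frac{\mp t+\theta_\pm}{w}+O(w^{-2})\Big),\qquad\theta_\pm\in\C .
\end{equation}
We put $\delta=n_+-n_-$ and $\theta=\theta_+-\theta_-$. For $\Gamma$, the $\lambda_\pm$ are series in $z$ whose degrees add up to $\deg_z\det\Gamma$. So (\ref{equiv}) implies
\begin{equation}\label{delta}
(\widetilde\delta-\delta)/2=\deg_z\det\Gamma+\deg_z\det\Gamma'\pmod 2 .
\end{equation}
If only $\ov\Gamma R=s\widetilde R\,\Gamma$ holds, with $s\in K^\times$, then $s=\ov\ell/\ell$ for the leading coefficient $\ell$ of $\lambda_+$. So $R$ and $\widetilde R$ are still equivalent.

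\begin{prop}\label{triple}
A solution as in Lemma \ref{nondeg} gives a Lax triple with exponents $\mu_1,\dots,\mu_N$ and the following properties.
\begin{itemize}
\item[(i)] For each $i$, $R(\mu_i^2)$ or $R'((\mu_i-\hf)^2)$ has an invariant line.
\item[(ii)] $\delta$ and $\theta$ do not depend on the solution, and $\delta=0$ for {\rm(\ref{E7})}.
\item[(iii)] If the $\mu_i$ are distinct, the kernels of the $B(\mu_i)$ determine $(f,g)$.
\end{itemize}
\end{prop}

\begin{proof}
Consider the linear system
\begin{equation}\label{L}
\varphi-\un W\,\un\varphi=(w-f-\un g)\chi,\qquad \ov\chi-V\chi=(w+f+g)\varphi .
\end{equation}
Put $v=w-p_4$, $c(x)=P(x)/(x-p_4)$ and
\[
\psi=(v-\un g)\chi-\frac{c(\un g)}{\un f-\un g}\,\un\varphi,\qquad
C=V\,\frac{\un g-p_4}{f-p_4},\qquad E=\un W\,\frac{f-p_4}{\un g-p_4}.
\]
The first equation of (\ref{L}) gives
\[
C\psi=(v-f)V\chi-\frac{c(f)}{f-g}\varphi,\qquad
(w-f-\un g)\psi=(v-\un g)\varphi-E(v-f)\un\varphi .
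\]
The second equation then gives
\begin{equation}\label{phi}
c(v)\varphi=(v-f)\ov\psi-C(v-g)\psi .
\end{equation}
Eliminating $\varphi$ from the last two identities, we find
\begin{multline*}
(v-f)(v-\un g)(\ov\psi+E\un C\,\un\psi)\\
=\big[c(v)(w-f-\un g)+C(v-g)(v-\un g)+E(v-f)(v-\un f)\big]\psi .
\end{multline*}
The bracket vanishes at $v=f$ and $v=\un g$. Its two leading coefficients show that the quotient has the form $w^2-b$. So $\psi$ satisfies a Jacobi recurrence, with matrix $R(w^2)$. The map $U:(\ov\chi,\varphi)\mapsto(\ov\psi,\psi)$ is polynomial in $w$ and nowhere zero. Its determinant $-c(v)/C$ has the roots $w=\mu_1,\mu_2,\mu_3$.

Now $w-f-\un g=w'-F-\un G$ and $w+f+g=w'+F+G$. For (\ref{E7}) we can therefore repeat the construction with $(F,G,Q,w')$, and we obtain $R'$ and $U'$. For (\ref{E6}) put $x=w'-q_1$ and $\psi'=\varphi+(F-q_1)\chi$. Then (\ref{L}) gives
\begin{align*}
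(x^2-q_2^2)\varphi&=\ov{\psi'}-(x-G)(F+q_1)\psi',\\
(x^2-q_2^2)\ov\chi&=(x+G)\ov{\psi'}+(F+q_1)W\psi' .
\end{align*}
Inserting these in the definition of $\psi'$ gives a Jacobi recurrence with $z=w'^2$, and again a map $U'$. In both cases $U'$ is polynomial and nowhere zero, and $\det U'$ has the remaining $\mu_i$ as roots. Define $B$ by $\ov B=c(v)U'U^{-1}$.

The images of $U$ and $U'$ at the roots of their determinants are invariant lines, which proves (i). For (ii), compare the two expressions for $\varphi$ on the two formal solutions. Up to a factor in $K$ and a factor $1+O(w^{-2})$, the ratio $\ov\lambda_+/\ov\lambda_-$ is
\[
\frac{(v-f)(w'-q_4-G)}{(v-g)(w'-q_4-F)}\quad\text{or}\quad
\frac{(v-f)(x-G)}{(v-g)(1-(F+q_1)/w)} .
\]
Since $g-f+F-G=-2t-\hf$, this proves (ii). By (\ref{phi}), the kernel of $\ov B(\mu_i)$ for $i\le3$ is $\ov\psi/\psi=C(p_i-g)/(p_i-f)$. A M\"obius function is determined by three values, which proves (iii).
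\end{proof}

\subsection{(c) The classical Lax triples}
Let $d=3$ or $4$, let $\alpha_1,\dots,\alpha_d\in\C$, and put $s=\sum\alpha_j$. Define
\[
A_+=\gamma_+\prod_{j\ge2}(t+\alpha_1+\alpha_j),\qquad
A_-=\gamma_-\,t\prod_{2\le i<j}(t+\alpha_i+\alpha_j-1).
\]
Here $\gamma_\pm=1$ for $d=3$, while for $d=4$
\[
\gamma_+=\frac{t+s-1}{(2t+s-1)(2t+s)},\qquad \gamma_-=\frac1{(2t+s-2)(2t+s-1)} .
\]
Let $R_0$ be the Jacobi matrix with $a=\un{A_+}A_-$ and $b=\alpha_1^2-A_+-A_-$. It is the recurrence of the continuous dual Hahn ($d=3$) or Wilson ($d=4$) polynomials of degree $t$ \cite[Sections 9.1, 9.3]{KLS}. It has three classical properties, all of which are identities between rational functions of $t$.
\begin{itemize}
\item $R_0$ is symmetric in the $\alpha_j$.
\item Replacing two of the $\alpha_j$ by $1-\alpha_j$ amounts to a shift of $t$.
\item Christoffel's transformation $\psi\mapsto\ov\psi-A_+\psi$ is an equivalence that raises $\alpha_1$ by $1$. Its determinant is proportional to $z-\alpha_1^2$.
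\end{itemize}
Up to equivalence we may thus take the $\alpha_j$ \emph{normalized}: those in one class are equal up to sign, and those in $\hf\Z$ are $0$ or $\hf$.

We now extend $R_0$ to a triple. Put $c_0(w)=\prod(w-\alpha_j)$ and
\[
\rho=(-1)^d\gamma_+\frac{c_0(-t-w)-c_0(w)}{t+2w}=\vartheta\,(w^2+tw)+\rho|_{w=0},\qquad
\rho^*=w^2-b-\rho ,
\]
where $\vartheta=1$ for $d=3$ and $\vartheta=(t+s-1)/(2t+s-1)$ for $d=4$. At $w=\alpha_1$ we have $\rho=A_+$ and $\rho^*=A_-$. By symmetry $\rho^*\un\rho-a=\eta\,c_0(w)$, with $\eta=-t$ or $(1-\vartheta)\un\vartheta$ respectively. Hence $\varphi=\ov\psi-\rho\psi$ satisfies
\[
\varphi-\rho^*\un\varphi=\eta\,c_0(w)\un\psi,\qquad
\ov\varphi=\Big(\ov{\rho^*}+\frac{\ov\eta}{\eta}\un\rho\Big)\varphi-\frac{\ov\eta}{\eta}\,a\,\un\varphi .
\]
The coefficient of $\varphi$ in the second relation is $(\ov\ell/\ell)(w^2-w)$ plus an element of $K$, where $\ell=t$ or $1-\vartheta$ respectively. So $\varphi/\ell$ satisfies a Jacobi recurrence with $z=w'^2$, and we get a triple $(R_0,R_0',B_0)$ with exponents $\alpha_j$.

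The matrix $B_0$ is nowhere zero. Modulo $c_0(w)$ its kernel is $\psi=\un\rho\,\un\psi$ and its image is $\varphi=\rho^*\un\varphi$. We note that
\begin{equation}\label{odd}
\rho(u)\neq\rho(-u)\ \ (u\in\C^\times),\qquad \partial_w\rho(0)\ne0,\qquad \partial_w\rho^*(\hf)\ne0 .
\end{equation}

Let $B_0^*=c_0B_0^{-1}$. The \emph{$k$-th iterate} is the triple obtained by composing the first $k$ of the maps
\[
B_0(kw),\quad B_0^*(1-kw),\quad B_0(kw-1),\quad B_0^*(2-kw),\quad\dots
\]
Its first Jacobi matrix is $R_0(k^2z)$, rescaled to have the coefficients $a/k^4$ and $b/k^2$. The second iterate has $\delta=0$, and its exponents are the $d$ pairs $(\alpha_j/2,\ \hf-\alpha_j/2)$.

\begin{prop}\label{structure}
After a shift of $t$, every Lax triple is equivalent to the $k$-th iterate of a classical triple, for some $k\ge1$. The $\alpha_j$ can be chosen normalized and such that, for $w\in\C$:
\begin{itemize}
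\item[(i)] $R_0(w^2)$ has an invariant line only if $w\equiv\pm\alpha_j$ for some $j$;
\item[(ii)] it has at most one if $4w\notin\Z$ and $|\mathrm{Re}\,w|$ is large.
\end{itemize}
\end{prop}

\subsection{(d) The counting of exponents}\label{walks}
The homothety classes of lattices in a plane over a field of Laurent series in $\varepsilon$ form a tree \cite[Chapter II]{Se}. The neighbours of a vertex correspond to the lines in its fibre at $\varepsilon=0$. A matrix regular at $\varepsilon=0$ moves the standard vertex by at most the order of its determinant. The two numbers have the same parity, and they are equal if the matrix is nonzero at $\varepsilon=0$.

Given a semilinear involution with $\varepsilon\mapsto-\varepsilon$, call a vertex \emph{even} if it is fixed and the involution is scalar on its fibre. A basis of eigenvectors shows two things. All neighbours of an even vertex are fixed and not even. A fixed vertex that is not even has exactly two fixed neighbours, both even.

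Fix a triple and $u\in\C$. For $j\in\Z$ put $x=u+j/2+\varepsilon$, and attach a copy of $K((\varepsilon))^2$ to $R(x^2)$ if $j$ is even and to $R'(x^2)$ if $j$ is odd. For even $j$, the matrices $B(x)$ and $B(-x)$ identify the $j$-th plane with the $(j-1)$-th and the $(j+1)$-th. The standard lattices then form a \emph{walk} $(L_j)$ in one tree. It is constant for $j\gg0$ and for $j\ll0$, with \emph{ends} $L_{\pm\infty}$. The recurrence acts on the tree and leaves each $L_j$ invariant. The invariant neighbours of $L_j$ correspond to invariant lines.

If $2u\notin\Z$, let $e(u)$ be the distance between the ends. If $2u\in\Z$, the walk is symmetric under $\varepsilon\mapsto-\varepsilon$ about the index $j=-2u$, and its vertex at that index is even. In this case let $e(u)$ be the distance from $L_{+\infty}$ to the set of even vertices. The number $e(u)$ depends only on the class of $u$. It is unchanged by equivalence, since $\Gamma$ and $\Gamma'$ have finitely many singular points.

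Let $n(u)$ be the number of exponents in the class of $u$, and $r(u)$ the number of $\alpha_j$ in that class.

\begin{lem}\label{count}
{\rm(i)} $n(u)-e(u)$ is even and nonnegative.

{\rm(ii)} For the $k$-th iterate, $e(u)=\max(2r(ku)-2,0)$ if $2ku\in\Z$ and $2u\notin\Z$. Otherwise $e(u)=r(ku)$.

{\rm(iii)} Fix a $\Z$-periodic set $\Sigma$ with $\C\setminus\hf\Z=\Sigma\sqcup(-\Sigma)$. Among triples with no exponent in $\hf\Z$, the number $\delta/2+\#\{\text{exponents in }\Sigma\}$ modulo $2$ is unchanged by equivalence.
\end{lem}

\begin{proof}
(i) Each point of the class occurs exactly once as an argument of $B$ along the walk, or along its right half if $2u\in\Z$. Even vertices are at even distance from each other.

(ii) The walk of the iterate at $u$ consists of every $k$-th vertex of the classical walk at $ku$. So consider the classical walk at $\alpha$, where $\alpha$ is one of the normalized parameters, and put $r=r(\alpha)$.

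If $2\alpha\notin\Z$, the walk moves only from $L_{-1}$ to $L_0$ to $L_1$, and the two distances add up to $r$. The geodesics from $L_0$ to $L_{\pm1}$ start in different directions, by the first part of (\ref{odd}). So the ends are at distance $r$.

If $\alpha=0$ or $\hf$, the two ends are at distance $r$ from the central even vertex. By the other parts of (\ref{odd}), the geodesics to them share exactly one edge. So the ends are at distance $2r-2$ from each other, and at distance $r$ from the set of even vertices.

(iii) The walks at $u=0$ and $\hf$ are constant, so they agree for the two triples. Hence $\det\Gamma$ and $\det\Gamma'$ have even order at each point $j^2/4$, $j\in\Z$. Every other zero or pole corresponds to two values of $w$, exactly one of which lies in $\Sigma$. Now take determinants in (\ref{equiv}), count zeros in $\Sigma$ modulo $2$, and use (\ref{delta}).
\end{proof}

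For the triple of a rational solution, Proposition \ref{structure} and Lemma \ref{count} give
\begin{equation}\label{sum}
N\ \ge\ \sum_{\text{classes}}e(u)=dk-2\,\#\{1\le j<k: r(j/2)>0\},\qquad N-dk\in2\Z .
\end{equation}
If $n(u)>0$, the tree at $u$ has two invariant vertices by Proposition \ref{triple}(i). Then every invariant vertex has an invariant neighbour, and Proposition \ref{structure}(i) shows that
\begin{equation}\label{red}
n(u)>0\ \Longrightarrow\ r(ku)>0 .
\end{equation}

\section{Main results}

\subsection{Case $d$-$E_7^{(1)}$}

\begin{thm}\label{thm7}
Equation {\rm(\ref{E7})} has a rational solution if and only if {\rm(R1)} or {\rm(R2)} holds.
\end{thm}

\begin{proof}
\emph{Necessity.} We may assume the hypothesis of Lemma \ref{nondeg}. Note that (R1) holds as soon as some $n(u)\ge3$. By (\ref{sum}), $(d,k)$ is $(4,1)$, $(3,4)$, $(3,2)$ or $(4,2)$.

If $(d,k)=(4,1)$, then $n(u)=e(u)+2$ for one class. By (\ref{red}), $e(u)=r(u)>0$. So (R1) holds.

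If $(d,k)=(3,4)$, then (\ref{sum}) forces $\alpha=(0,\hf,4u)$ for some $u$, and $n=e$. So up to signs and order
\[
\mu\equiv(0,\hf,u,u+\hf,u+\tfrac14,u+\tfrac34).
\]
Since one exponent is an integer, the number of sign changes does not matter, and (R2) holds.

Let $k=2$. Then $e$ counts the exponents $\alpha_j/2$, $\hf-\alpha_j/2$ of the iterate, except that one pair $(\frac14,\frac14)$ is dropped if $r(\hf)>0$. For $d=4$ this must happen, and $n=e$. For $d=3$ we have $n=e$ if no pair is dropped. If it is dropped, then $n(u)=e(u)+2$ for one class, and $r(2u)>0$ by (\ref{red}). In that case either $e(u)>0$, which gives (R1), or $u\equiv\pm\frac14$, which restores the pair.

Thus, unless (R1) holds, the $\mu_i$ are congruent up to signs to three of these pairs. If some $\mu_i\in\hf\Z$, the signs do not matter. Otherwise Lemma \ref{count}(iii) applies. Both triples have $\delta=0$, and the pair $(\frac14,\frac14)$ has an even number of members in $\Sigma$. So the number of sign changes is even, and (R2) holds.

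\emph{Sufficiency.} For (R1) we may take $p_1=p_2=p_3$. The first two exceptional curves over $(p_1,p_1)$ lie in $X$ and meet in one point. By (S1) the evolution reverses their chain twice, so this point is a rational solution. For (R2) we may take $q_i=-p_i$. Then
\begin{equation}\label{seed}
f=\frac t2,\qquad g=-\frac t2-\frac14
\end{equation}
is a solution, because $F=-f$ and $G=-g$.
\end{proof}

\subsection{Case $d$-$E_6^{(1)}$}

\begin{thm}\label{thm6}
Equation {\rm(\ref{E6})} has a rational solution if and only if {\rm(R1)} or {\rm(R3)} holds.
\end{thm}

\begin{proof}
By (\ref{sum}), a rational solution has $d=3$ and $k=1$ or $3$. If $k=1$, then (\ref{red}) gives (R1) as before. If $k=3$, then (\ref{sum}) forces $\alpha=(0,\hf,3u)$ for some $u$, and $n=e$. This is (R3).

Condition (R1) is sufficient as in Theorem \ref{thm7}. For (R3) take
\begin{equation}\label{seed3}
p=(\tfrac16,-\tfrac16,2q,-2q),\qquad q_1=q_2=q .
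\end{equation}
Then $\mu=(\frac16-2q,-\frac16-2q,0,2q+\hf,\hf)$, which is (R3) with $u=2q-\frac16$. Substitution shows that $f=2t/3$, $g=-(2t+1)/3$ is a solution.
\end{proof}

\subsection{The number of rational solutions}
We call exponents of type (R1), (R2) or (R3) \emph{generic} if their free entries, together with $1$, are linearly independent over $\Q$. The free entries are $\mu_3,\dots,\mu_N$ for (R1), $u_1,u_2,u_3$ for (R2), and $u$ for (R3).

\begin{thm}\label{number}
For generic exponents of type {\rm(R1)}, {\rm(R2)}, {\rm(R3)} there are exactly $1$, $3$, $1$ rational solutions, respectively. In particular, a Pad\'e solution of \cite{N} with generic exponents is the only rational solution of its equation.
\end{thm}

\begin{proof}
\emph{Lower bound.} Only (R2) needs a further argument. For $q_i=-p_i$, the involution $(f,g)\mapsto(-F,-G)$ commutes with both half steps. It has three fixed points on $X$: the point (\ref{seed}), and the two points obtained from it by replacing one coordinate by $\infty$. A half step permutes them, preserves one coordinate and preserves (\ref{seed}). So it preserves each of them, and all three are solutions.

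\emph{The possible classical triples.} We may assume the hypothesis of Lemma \ref{nondeg} and that the $\mu_i$ are distinct. For (R3) we take the parameters (\ref{seed3}). By the proofs above, $k=1,2,3$ for the three types, and the classes of the $\alpha_j$ are determined by $\mu$ and $d$. Both values of $d$ are possible only for (R2).

Up to equivalence and a shift of $t$, this leaves two choices of $R_0$ for each $d$. They differ by $\alpha_1\mapsto1-\alpha_1$. They coincide if some $\alpha_j=\hf$, which happens for (R3) and for (R2) with $d=4$. For (R1) they have different invariants in Lemma \ref{count}(iii), so only one of them occurs. This leaves $1$, $3$, $1$ possibilities. It remains to show that two solutions with the same $R_0$ are equal. Their triples $B(t)$ and $\widetilde B(t+\tau)$ are related by (\ref{equiv}) for some $\tau\in\C$.

\emph{The walks agree.} In a class without exponents both walks are constant. In an irrational class with exponents, $e(u)=1$. By Proposition \ref{structure}(ii) each end has only one invariant neighbour, so the two ends are the only invariant vertices. Each walk crosses this edge exactly at the exponents, so the walks agree.

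For (R3) the walks at $u=0$ and $\hf$ can differ only at their centres, each of which is one of the two even neighbours of the end. Christoffel's transformation $(0,\hf,\alpha_3)\mapsto(1,\hf,\alpha_3)$ changes the centre at $z=0$, and its effect on $R_0$ is a shift of $t$. So we can choose $\tau$ such that the centres at $z=0$ agree.

After multiplication by scalars we therefore have $\Gamma\in GL_2(K[z])$, and $\Gamma'$ is polynomial with determinant of degree at most $1$. Since $\widetilde\delta=\delta$, (\ref{delta}) gives $\Gamma'\in GL_2(K[z])$.

\emph{The solutions agree.} The entries $\lambda_\pm$ of $\Gamma$ now have degrees $\pm j$ in $z$. Divide $\Gamma$ by the product of Jacobi matrices that shifts $t$ by $j$. The result is a polynomial intertwiner bounded at $z=\infty$. It is therefore diagonal, and so it is a constant scalar. Thus $\Gamma$ is the shift by $j$, and likewise $\Gamma'$ is the shift by some $j'$. Then $\widetilde\delta=\delta+4(j'-j)$, so $j=j'$, and $\widetilde B(t+\tau)$ is proportional to $B(t+j)$. Since $\widetilde\theta=\theta$, (\ref{lam}) gives $\tau=j$. Proposition \ref{triple}(iii) completes the proof.
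\end{proof}

\section{Conclusions}

\subsection{Summary}
Theorems \ref{thm7} and \ref{thm6} decide, for all parameter values, whether $d$-$E_7^{(1)}$ and $d$-$E_6^{(1)}$ have a rational solution. Besides the Pad\'e family there is exactly one further family for each equation. Theorem \ref{number} shows that for generic exponents in these families every rational solution is a B\"acklund transform of one of the solutions exhibited in Section 3.

\subsection{Problems}

{\bf 1.} We have not counted the solutions for non-generic exponents. This requires the subtrees of invariant vertices in the resonant classes.

{\bf 2.} We have treated only the time evolutions (\ref{E7}) and (\ref{E6}). Other directions in the root lattice, the equation $d$-$E_8^{(1)}$, and the types $D_4^{(1)}$ and $A_3^{(1)}$ of \cite{N} are not covered.

\appendix
\section{Proof of Proposition \ref{structure}}

Fix a Lax triple and put $\FF=\C(z)$, with $z=w^2$. The matrix $\cA_1(w)=B(1-w)^{-1}B(w)$ intertwines $R(w^2)$ with $R((w-1)^2)$. Put $\cA(w)=\cA_1(w-1)\cA_1(w)$. This is a matrix over $K[w]$ divided by a polynomial in $\C[w]$. By (\ref{lam}), after a shift of $t$,
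\begin{equation}\label{Ainf}
\cA=I+\frac{\Delta}{w}+O(w^{-2}),\qquad \Delta=\mathrm{const}\cdot I-4\diag(t,-t).
\end{equation}

\begin{lem}\label{infty}
We have $\deg a=4$. After a substitution $\psi=hy$ with $\ov h/h=\lambda t^2$, $\lambda\in\C^\times$, the recurrence is regular singular at $t=\infty$. Its formal solutions are $t^{\nu_0\pm\kappa w}(1+O(1/t))$, with $\nu_0\in\C$ and $\kappa\in\Z_{>0}$. The recurrence is irreducible over $\Omega(t)$, where $\Omega$ is the algebraic closure of $\FF$.
\end{lem}

\begin{proof}
We use the formal classification over the field of Puiseux series in $1/t$ with coefficients in $\Omega$ \cite[Section 6.1]{PS}. It gives a matrix $H$ such that $D=\ov H^{-1}RH$ is $\diag(D_1,D_2)$ or $D_1(I+E_{12}/t)$. Here each $D_i$ has the form $\lambda t^m(1+\sum_{0<s\le1}c_st^{-s})$. The $D_i$ are unique up to order and up to adding rational numbers to $c_1$. Extend $w\mapsto w-2$ to an automorphism $T$ of $\Omega$.

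Suppose all coefficients of $D$ lie in $\C$, and let $\cA^{(n)}=\cA(w-2n+2)\cdots\cA(w)$. Then $(T^nH)^{-1}\cA^{(n)}H$ lies in the finite-dimensional space of self-intertwiners of $D$. So $\deg_t\cA^{(n)}$ is bounded in $n$. On the other hand, by (\ref{Ainf}) and induction, the coefficient of $w^{-j}$ in $\cA^{(n)}$ is a polynomial in $n$ of degree at most $j$. Its coefficient $x_j$ of $n^j$ satisfies $jx_j=\Delta\sum_{i=1}^j2^{i-1}x_{j-i}$ with $x_0=I$. So $\deg_tx_j=j$, a contradiction.

Hence some $D_i$ has a coefficient outside $\C$. Because of $\cA$, the automorphism $T^2$ fixes $D_i$ up to the stated ambiguity. An algebraic function invariant under a translation is constant. So $\lambda$ and the $c_s$ with $s<1$ lie in $\C$, and $c_1=\kappa w+\mathrm{const}$ with $\kappa\ne0$.

The corresponding column of $H$ gives a series $\xi$ that begins in the same way and satisfies $\xi+\xi^*=w^2-b$, where $\xi^*=a/\un\xi$. We have $\partial_w\xi/\xi=\kappa/t+o(1/t)$. Differentiating the equation in $w$ gives
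\[
\xi^*\Big(\frac{\xi}{\xi^*}-1-\frac1t+o(1/t)\Big)\Big(\frac\kappa t+o(1/t)\Big)=2w .
\]
The leading coefficient of $\xi^*$ lies in $\C$, so that of the middle factor does not. In $\xi/\xi^*=\xi\un\xi/a$, the variable $w$ first occurs at relative order $1/t$. Therefore $\xi/\xi^*=1+O(1/t)$ and $\deg\xi^*=2$, so $\deg a=4$.

Since $b$ is rational, $\xi=\lambda t^2(1+O(1/t))$. The recurrence for $y$ is then $\ov y+\beta_1y+\beta_2\un y=0$ with $\beta_2=1+O(1/t)$, and the solution $\xi$ forces $1+\beta_1+\beta_2=O(t^{-2})$. So it is regular singular. One exponent is $\nu_0+\kappa w$, and $w\mapsto-w$ gives the other. The intertwiner $\cA_1$ shows that $\kappa\in\Z$.

Finally, reducibility would give a solution $\xi\in\Omega(t)$. On every $\Z$-orbit outside $\C$ the orders of $\xi$ add up to zero, since $R$ is regular and invertible there. The exponent of $\xi$ at infinity would then lie in $\C$, which is false.
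\end{proof}

For a $\Z$-orbit $o\subset\C$, let $\omega(o)$ be the sum of the orders of $a$ on $o$. Thus $\sum_o\omega(o)=4$. Take $t_-,t_+\in o$ far to the left and to the right, with $t_-=-t_+$ if $o\subset\hf\Z$. Put
\[
\Phi=R|_{t=t_+-1+\varepsilon}\cdots R|_{t=t_-+\varepsilon},\qquad
S(t)=\begin{pmatrix}0&a(t)\\1&0\end{pmatrix}.
\]

\begin{lem}\label{finite}
One of the following holds.
\begin{itemize}
\item[(1)] $\Phi$ is regular at $\varepsilon=0$ for every orbit.
\item[(2)] $a(-t)=a(t)$ and $b(-1-t)=b(t)$, and $\Phi$ is regular except for one or both of the orbits $\Z$, $\Z+\hf$. There $\Phi$ has a simple pole whose residue is a nonzero multiple of $S(t_+)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $M=t_+-t_-$ and $\Phi=\sum_{j\le M}\Phi_jz^j$, so that $\Phi_M=E_{11}$. Compare the coefficients of $w^{2j-1}$ in
\[
\cA|_{t_++\varepsilon}\,\Phi(w^2)=\Phi((w-2)^2)\,\cA|_{t_-+\varepsilon}.
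\]
By (\ref{Ainf}), the diagonal entries of $\Phi_j$ times $j\mp M$, and the off-diagonal entries times $j\mp(t_++t_-+2\varepsilon)$, are regular combinations of the entries of the $\Phi_i$ with $i>j$. For $0\le j<M$ these factors are units, except for the off-diagonal ones when $j=0$ and $o\subset\hf\Z$. So the only possible polar part is $\varepsilon^{-1}\left(\begin{smallmatrix}0&x\\y&0\end{smallmatrix}\right)$ with $x,y\in\C$.

Suppose it is nonzero. Let $a_+,b_+$ be the values of $a,b$ at $t_+$, and $a_-,b_-$ their values at $-t_+-1$. Increasing $t_+$ by one changes the residue to
\[
\begin{pmatrix}(z-b_+)x-a_+(z-b_-)y&a_+a_-y\\x&0\end{pmatrix},
\]
which must again be off-diagonal. So $x=a_+y$ and $b_+=b_-$. The first relation, applied at $t_++1$, gives $a(t_++1)=a_-$. These equalities hold for infinitely many $t_+$, so (2) follows.
\end{proof}

If $\Phi$ is regular, it is nonzero at $\varepsilon=0$. The standard lattices far to the left and far to the right are then at distance $\omega(o)$ in the tree over $\FF((\varepsilon))$.

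Let $\mathcal M$ be the $\FF(t)$-plane of linear forms in $y$ and $\ov y$, with the shift $\sigma$. By the remark after (\ref{delta}) we may \emph{twist} it, that is, multiply $\sigma$ by an element of $K^\times$. Define
\[
\deg\big(\alpha y+\beta\,t(\ov y-\un y)\big)=\max(\deg\alpha,\deg\beta).
\]
By Lemma \ref{infty}, $\sigma-1$ lowers degrees. On leading terms of degree $m$, the operator $t(\sigma-1)$ has the eigenvalues $\nu_0\pm\kappa w+m$. These are not in $\FF$, so no leading term is an eigenvector. Hence every nonzero element of $\mathcal M$ satisfies a regular singular equation with exponent difference $2\kappa w$.

Every $\FF[t]$-lattice in $\mathcal M$ has a \emph{reduced basis}, that is, a basis with independent leading terms. We denote its degrees by $d_1\le d_2$. Passing to a sublattice of codimension $m$ raises $d_1+d_2$ by $m$.

\begin{lem}\label{rigid}
After a shift of $t$, the matrix $R$ is equivalent to the rescaled $R_0(k^2z)$ for suitable $\alpha_j$. Here $d=3$, $k=\kappa$ in case {\rm(1)}, and $d=4$, $k=\kappa/2$ in case {\rm(2)}.
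\end{lem}

\begin{proof}
\emph{Case} (1). Along each orbit choose local lattices that follow the geodesic between the two ends. This defines an $\FF[t]$-lattice $\cV$ such that, after a twist, $\sigma\cV\subset\cV$ has codimension $4$ and $\sigma=t^2(1+O(1/t))$. Moving one step of a walk by one place changes $d_1+d_2$ by an odd number, so we may assume $d_1<d_2$.

Let $y_1,y_2$ be a reduced basis. Then $\deg(\sigma y_1-t^2y_1)\le d_1+1\le d_2$, so the coefficient of $y_2$ in $\sigma y_1$ lies in $\FF$. It is nonzero by irreducibility. Hence $y_1,\sigma y_1$ is a basis of $\cV$, and
\[
\sigma^2y_1=\pi\,\sigma y_1-\Pi\,y_1,
\]
where $\pi\in\FF[t]$ and $\Pi\in\C[t]$ is a monic quartic. Regularity at infinity shows that $\pi$ is quadratic and determines its two leading coefficients from $\Pi$. The exponent difference $2\kappa w$ determines the third. After a shift of $t$, every monic quartic is the coefficient $a$ of a classical recurrence with $d=3$. That recurrence at the eigenvalue $\kappa^2z$ has exponent difference $2\kappa w$, so it is the one above.

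\emph{Case} (2). Shift $t$ by $\hf$, so that $b(-t)=b(t)$ and $a(1-t)=a(t)$. Write $a(t)=A(t-1)A(-t)$ with $A\in K$, $A\sim\lambda t^2$. After a twist the recurrence is
\[
A(t)\ov y+A(-t)\un y=(z-b)y .
\]
So $\mathcal M$ has the involution $\iota:(t,y,\ov y)\mapsto(-t,y,\un y)$, and also $\iota'=\sigma\iota$. In the earlier variables $\iota$ is given by $S$, up to a scalar. The pairs $y,\ t(\ov y-\un y)$ and $y+\ov y,\ (2t+1)(\ov y-y)$ are reduced bases of degree $0$, fixed by $\iota$ and $\iota'$ respectively. Thus elements fixed by $\iota$ or $\iota'$ have even degree.

We choose an $\FF[t^2]$-lattice $\cV\subset\mathcal M^\iota$ and an $\FF[(t+\hf)^2]$-lattice $\cV'\subset\mathcal M^{\iota'}$. As in Section \ref{walks}, this means choosing one walk for each pair of orbits $\pm o$. If $o\ne-o$ we take a geodesic, of length $\omega(o)$. If $o=-o$ the walk must run from an even vertex to the end, and we claim that it can have length $\omega(o)/2+1$.

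If $\Phi$ has a pole, then $\omega(o)=-2$ and the end itself is even, by Lemma \ref{finite}. Otherwise the midpoint between the two ends is fixed but not even. For $\omega(o)>0$ this is because two of its neighbours are exchanged. For $\omega(o)=0$ it is because $\Phi|_{\varepsilon=0}$, with leading term $z^ME_{11}$, is not a multiple of $S(t_+)$. So the midpoint has an even neighbour, which proves the claim.

The lengths add up to $4$. After a twist of $\iota'$, therefore, $\FF[t]\cV\subset\FF[t]\cV'$ with determinant $\Pi(t)=\prod_{j=1}^4(t+c_j)$, $c_j\in\C$. Moreover
\begin{equation}\label{proper}
\text{one of the sets $\Z$, $\Z+\hf$ contains no $c_j$.}
\end{equation}
Let $y_1,y_2$ and $y_1',y_2'$ be reduced bases of $\cV$ and $\cV'$. Moving a step across one place of $\cV$ changes $d_2-d_1$ by $2$ modulo $4$, and similarly for $\cV'$. So we may assume $d_2-d_1\ge2$ and $d_2'-d_1'\ge2$. Since $d_1+d_2=d_1'+d_2'+4$, this gives $d_1\le d_2'$.

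By irreducibility $y_1$ is not a multiple of $y_1'$. Hence $d_2'=d_1=d_1'+2=d_2-2$, and
\[
y_1=\pi_1y_1'+\beta_1y_2',\qquad \Pi\,y_1'=\pi_2y_1+\beta_2y_2,\qquad \deg\pi_i\le2,\ \ \beta_i\in\FF .
\]
Applying $1-\iota'$ to the first relation shows that $y_1'$ is a constant multiple of $(\sigma y_1-y_1)/(2t+1)$. Applying $1-\iota$ to the second, and renaming $y_1$ as $y$, we get
\begin{equation}\label{wilson}
\frac{\Pi(t)}{2t(2t+1)}(\ov y-y)+\frac{\Pi(-t)}{2t(2t-1)}(\un y-y)=\Lambda y,\qquad\Lambda\in\FF .
\end{equation}
This is the Wilson recurrence of degree $t-c_1$ at the eigenvalue $\Lambda+\alpha_1^2$, where $\alpha_1=(\sum c_j-1)/2$ and $\alpha_j=c_1+c_j-\alpha_1$ for $j\ge2$. Its exponents are $-2\alpha_1\pm2\sqrt{\Lambda+\alpha_1^2}$. So $\Lambda+\alpha_1^2=(\kappa/2)^2z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
Consider first case (2), and equation (\ref{wilson}) with an arbitrary $\Lambda$. Put $y'=(\ov y-y)/(2t+1)$. Let $\cV$ have the basis $y,\ (1+\iota)(\Pi y')$, which is reduced with degrees $0,2$. Let $\cV'$ have the basis $y',\ y+\ov y$. The inclusion again has determinant $\Pi$, up to a constant.

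Suppose no $c_j$ is an integer. Then $\sigma$ identifies the fibres at all integers $t$, and $\iota$ is trivial on the fibre at $0$. So a $\sigma$-invariant line agrees with its $\iota$-conjugate at every integer, and hence identically. The same holds for an isomorphism between two such modules. In the other case of (\ref{proper}) we argue with $\iota'$. Thus these objects are invariant under both involutions.

In particular, the isomorphism given by $\cA_1$ sends $y$ to an element of even degree. Comparing exponents shows that $\kappa$ is even, so $k\in\Z$.

Now take an invariant line at an eigenvalue $w^2\in\C$. Let $v$ and $v'$ generate its intersections with $\cV$ and $\cV'$. Then we may take $v=\pi v'$ with $\pi=\prod_{j\in J}(t+c_j)$ for some $J$, and $\sigma v=\iota'v=v\,\pi(-t-1)/\pi(t)$. Comparison with the exponents shows that $|J|$ is even and
\[
\sum_{j\in J}(1-2c_j)=-2\alpha_1\pm2w+\deg v,\qquad \deg v\in2\Z_{\ge0}.
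\]
The numbers $\alpha_1+|J|/2-\sum_Jc_j$ are the $\alpha_j$ and the $1-\alpha_j$. This proves (i). For large $|\mathrm{Re}\,w|$, the inequality $\deg v\ge0$ fixes the sign. If $4w\notin\Z$, there is only one formal invariant line with that exponent. This proves (ii).

In case (1), let $v$ generate the intersection of an invariant line with the lattice $\C[t]\psi+\C[t]\ov\psi$ of the classical recurrence. Then $\sigma v=(t+x_1)(t+x_2)v$, where this quadratic divides $\ov a=(t+1)\prod_{i<j}(t+\alpha_i+\alpha_j)$. Comparing exponents gives $x_1+x_2=\sum\alpha_j\pm w+\deg v$ with $\deg v\ge0$. Properties (i) and (ii) follow as before. In both cases they persist when the $\alpha_j$ are normalized by Christoffel transformations.

Finally, let $\Gamma$ be the resulting equivalence from $R$ to the rescaled $R_0(k^2z)$, and let $B_k$ be the matrix of the $k$-th iterate. Then $B_k\Gamma B^{-1}$ intertwines two Jacobi matrices evaluated at $w'^2$. Its even and odd parts in $w'$ are intertwiners, and they are proportional by irreducibility. So it has the form $s(w)\Gamma'(w'^2)$, and the two triples are equivalent.
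\end{proof}

\end{document}
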